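\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=14cm,textheight=21cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Poset}{Poset}
\DeclareMathOperator{\Chain}{Chain}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\real}[1]{\lvert #1\rvert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Short proofs of the Dochtermann--Schultz theorems\\
on Hom complexes of twisted products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dochtermann and Schultz determined the homotopy types of the $\Hom$ complexes that have a twisted product $T\times_\Gamma P^1$ in the first or in the second argument. We give short, self-contained proofs of both theorems. The first equivalence is restriction to the atoms of $P$, and its homotopy inverse is extension by unions. For the second we lift a multihomomorphism through a quotient map in one step, using a tree that contains a neighbor of every vertex. The only topological inputs are the homotopy between comparable poset maps and the realization of a product of posets. We also give a short derivation of their $S_n$-universality theorem for $\Hom(K_n,G)$.
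\end{abstract}

\section{Introduction}

\subsection{Some background}

The topological approach to graph coloring goes back to Lov\'asz \cite{Lov}, whose lower bound for $\chi(G)$ can be phrased in terms of the connectivity of $\Hom(K_2,G)$. Babson and Kozlov \cite{BK} obtained a similar bound with an odd cycle in place of $K_2$. Schultz \cite{Sch} then explained the relation between the two bounds: as the cycle grows, its $\Hom$ complex approximates a space of equivariant loops in $\Hom(K_2,G)$.

Dochtermann and Schultz \cite{DS} replaced the circle in this picture by an arbitrary poset $P$ with an action of a group $\Gamma$. From $P$ and a $\Gamma$-graph $T$ they built a graph $T\times_\Gamma P^1$, and their two main theorems describe the complexes of homomorphisms out of it and into it. The first theorem produces their spherical and twisted toroidal test graphs. The second realizes every finite free $S_n$-complex as some $\Hom(K_n,G)$, which extends the case $n=2$ due to Csorba \cite{Cs} and \v{Z}ivaljevi\'c \cite{Ziv}.

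Matsushita later developed both directions. In \cite{MatBox} he constructed a related adjunction for simplicial sets and generalized the universality theorem by homotopical algebra. In \cite[Section~3]{MatSq} he showed that the $2$-covering maps of graphs introduced in \cite{MatFund} induce covering maps of $\Hom$ complexes.

\subsection{New proofs}

We prove the two main theorems of \cite{DS}, which are Theorems~1.6 and~1.7 in the arXiv version. The notation is explained in Section~\ref{sec:defs}. Throughout, $\Gamma$ is a finite group and $T$ is a graph with a right $\Gamma$-action.

\begin{thm}[Dochtermann--Schultz]\label{thm:first}
Let $P$ be a poset with a left $\Gamma$-action in which every element lies above an atom, for example a finite one. For every graph $G$, restriction to atoms is a natural homotopy equivalence
\[
\Poset_\Gamma\bigl(P,\Hom(T,G)\bigr)\xrightarrow{\ \simeq\ }\Hom(T\times_\Gamma P^1,G),
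\]
and it has an order-preserving homotopy inverse.
\end{thm}

\begin{thm}[Dochtermann--Schultz]\label{thm:second}
Let $G$ be a graph that has a spanning tree of diameter $d$, and let $H$ be a graph with a $\max\{5,d+2\}$-discontinuous left $\Gamma$-action. Then the rule
$\mu(\alpha,\beta)(u)=\{[t,h]: t\in\alpha(u),\ h\in\beta(u)\}$
induces a natural homotopy equivalence
\[
\real{\Hom(G,T)}\times_\Gamma\real{\Hom(G,H)}\xrightarrow{\ \simeq\ }\real{\Hom(G,T\times_\Gamma H)}.
\]
\end{thm}

\begin{rem}
The statement in \cite{DS} is the case $H=P^1$ of Theorem~\ref{thm:second}. The condition on atoms in Theorem~\ref{thm:first} is tacit in \cite{DS} and cannot be omitted. For trivial $\Gamma$, $P=(\mathbb Z,\le)$, $T=K_2$ and $G=K_1$, the left side is empty and the right side is a point.
\end{rem}

The original proof of Theorem~\ref{thm:first} is a chain of three equivalences. It passes through the exponential graph $G^T$ and two auxiliary posets of fixed points, and it relies on the exponential law for $\Hom$ complexes from \cite{Doc}. Our two maps are the composites of the maps in that chain. The simplification is that they can be written down and checked directly, so that none of the intermediate objects or lemmas is needed.

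For Theorem~\ref{thm:second}, the issue is to lift a multihomomorphism through a quotient map $Y\to Y/\Gamma$. In \cite{DS} one lifts a homomorphism along a spanning tree, checks the remaining edges, and then enlarges the lift one vertex at a time. A separate lemma on strongly regular actions passes to geometric realizations. Matsushita's argument \cite{MatSq} is the closest to ours: given a lift of a smaller multihomomorphism, he finds the larger lift inside second neighborhoods of vertices already lifted. We lift only a dominating tree. The whole multihomomorphism is then given by one formula, and one walk verifies it. The last step, which splits $\Hom(G,T\times H)$ as a product, is the argument of \cite{Doc} that is also used in \cite{DS}; we include it in full.

As an application we reprove the remaining theorem from the introduction of \cite{DS}.

\begin{thm}[Dochtermann--Schultz]\label{thm:univ}
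If $n\ge2$ and $S_n$ acts freely on a finite simplicial complex $X$, then $\real X$ is $S_n$-homotopy equivalent to $\real{\Hom(K_n,G)}$ for some loopless graph $G$.
\end{thm}

Section~\ref{sec:defs} fixes notation. Section~\ref{sec:proofs} contains the complete proofs of Theorems~\ref{thm:first} and~\ref{thm:second}. Theorem~\ref{thm:univ} is proved in Section~\ref{sec:univ}, and Section~\ref{sec:comments} spells out the naturality statements.

\section{Definitions and conventions}\label{sec:defs}

Graphs are finite and undirected, and loops are allowed. (Finiteness plays no role in Theorem~\ref{thm:first}.) We write $\sim$ for adjacency and $N(y)$ for the set of neighbors of $y$. For sets of vertices, $A\bowtie B$ means that $a\sim b$ for all $a\in A$ and $b\in B$.

\begin{defn}
A \emph{multihomomorphism} $\alpha$ from $G$ to $H$ assigns a nonempty set $\alpha(u)\subseteq V(H)$ to each vertex $u$ of $G$, in such a way that $u\sim v$ implies $\alpha(u)\bowtie\alpha(v)$. Ordered by vertexwise inclusion, these form the poset $\Hom(G,H)$.
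\end{defn}

An action on $H$ induces an action on $\Hom(G,H)$ by taking images. The right action on $T$ induces the left action $(\gamma\alpha)(t)=\alpha(t\gamma)$ on $\Hom(T,G)$.

\begin{defn}
In the product $T\times H$ we have $(t,h)\sim(t',h')$ when $t\sim t'$ and $h\sim h'$. If $\Gamma$ acts on a graph $Y$, the vertices of $Y/\Gamma$ are the orbits and its edges are the images of the edges of $Y$. For a left $\Gamma$-graph $H$, the \emph{twisted product} $T\times_\Gamma H$ is the quotient of $T\times H$ by the action $\gamma(t,h)=(t\gamma^{-1},\gamma h)$. Thus $[t\gamma,h]=[t,\gamma h]$. Twisted products of spaces are formed in the same way.
\end{defn}

\begin{defn}
An action on $Y$ is \emph{$D$-discontinuous} if no walk of length less than $D$ joins a vertex $y$ to a translate $\gamma y$ with $\gamma\ne e$.
\end{defn}

\begin{defn}
The \emph{atoms} of a poset $P$ are its minimal elements. They are the vertices of the graph $P^1$, in which two atoms, equal or not, are adjacent when they have a common upper bound. We write $\Poset_\Gamma(P,Q)$ for the set of equivariant order-preserving maps $P\to Q$, ordered pointwise.
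\end{defn}

Let $\real P$ denote the realization of the order complex of $P$. We use two standard facts \cite[Section~1]{Qui}. First, for finite posets the projections give a homeomorphism $\real{P\times Q}\cong\real P\times\real Q$. Second, poset maps $f\le g$ from $P$ to $Q$ combine to a poset map $P\times\{0<1\}\to Q$, and hence give a homotopy from $\real f$ to $\real g$. This \emph{order homotopy} is equivariant if $f$ and $g$ are.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:first}}

\begin{proof}
An element of $\Poset_\Gamma(P,\Hom(T,G))$ is a family of nonempty sets $f(t,p)\subseteq V(G)$, for $t\in V(T)$ and $p\in P$, that increase with $p$ and satisfy
\begin{equation}\label{eq:f}
f(t\gamma,p)=f(t,\gamma p),\qquad f(t,p)\bowtie f(t',p)\ \text{ if } t\sim t'.
\end{equation}
An element of $\Hom(T\times_\Gamma P^1,G)$ is a family of nonempty sets $\alpha(t,a)\subseteq V(G)$, for $t\in V(T)$ and atoms $a$, that satisfy
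\begin{equation}\label{eq:alpha}
\alpha(t\gamma,a)=\alpha(t,\gamma a),\qquad \alpha(t,a)\bowtie\alpha(t',a')\ \text{ if } t\sim t' \text{ and } a,a'\le p\text{ for some }p.
\end{equation}
Define order-preserving maps between the two posets by
\[
(\Psi f)(t,a)=f(t,a),\qquad (\Phi\alpha)(t,p)=\bigcup_{\text{atoms }a\le p}\alpha(t,a).
\]
The family $\Psi f$ satisfies \eqref{eq:alpha}, because $a,a'\le p$ gives $f(t,a)\subseteq f(t,p)$ and $f(t',a')\subseteq f(t',p)$. The sets $(\Phi\alpha)(t,p)$ are nonempty and increase with $p$. They satisfy \eqref{eq:f}, because $\gamma$ carries the atoms below $p$ onto those below $\gamma p$, and $p$ is an upper bound for any two atoms below it.

An atom lies above no other atom, so $\Psi\Phi=\id$. Each $f$ increases with $p$, so $\Phi\Psi\le\id$. The order homotopy now shows that $\Phi$ and $\Psi$ are homotopy inverse to each other.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:second}}

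Call a tree $C\subseteq G$ \emph{dominating} if every vertex of $G$, including those of $C$, has a neighbor in $C$.

\begin{lem}\label{lem:tree}
Suppose that $G$ has an edge (possibly a loop) and a spanning tree of diameter $d$. Then $G$ has a dominating tree whose diameter $c$ satisfies $c+4\le\max\{5,d+2\}$.
\end{lem}

\begin{proof}
If $d\ge3$, delete the leaves of the spanning tree; then $c=d-2\ge1$. If $d$ is $1$ or $2$, the spanning tree is a star and we take one of its edges; then $c=1$. If $d=0$, take the only vertex of $G$, which is looped.
\end{proof}

\begin{prop}\label{prop:lift}
Suppose that $G$ has a dominating tree $C$ of diameter $c$, and that $\Gamma$ acts $(c+4)$-discontinuously on $Y$. Then the quotient map $q\colon Y\to Y/\Gamma$ induces a homeomorphism
\[
\real{\Hom(G,Y)}/\Gamma\longrightarrow\real{\Hom(G,Y/\Gamma)}.
\]
\end{prop}

\begin{proof}
For every vertex $y$, the map $q\colon N(y)\to N(q(y))$ is bijective. It is onto because edges can be translated, and it is injective because two neighbors of $y$ are joined by a walk of length $2$. Fix $\beta\in\Hom(G,Y/\Gamma)$, and call $\alpha\in\Hom(G,Y)$ a \emph{lift} of $\beta$ if $q(\alpha(u))=\beta(u)$ for all $u$.

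\emph{A lift exists.} Choosing one element of $\beta(v)$ for each vertex $v$ of $C$ gives a homomorphism $C\to Y/\Gamma$. Since $C$ is a tree, this lifts edge by edge to a homomorphism $g\colon C\to Y$. For each vertex $u$ of $G$ choose a neighbor $u^*$ in $C$, and put
\[
\alpha(u)=N\bigl(g(u^*)\bigr)\cap q^{-1}\bigl(\beta(u)\bigr).
\]
Every element of $\beta(u)$ is adjacent to $q(g(u^*))\in\beta(u^*)$, so $q(\alpha(u))=\beta(u)$. Now let $u\sim v$, $y\in\alpha(u)$ and $z\in\alpha(v)$. Then $q(y)\sim q(z)$, so $y\sim\gamma z$ for some $\gamma$. The walk
\[
\gamma z,\ y,\ g(u^*),\ \dots,\ g(v^*),\ z,
\]
whose middle part follows $C$, has length at most $c+3$. Hence $\gamma=e$ and $y\sim z$.

\emph{The lifts form one orbit.} If $\alpha$ is any lift, $u\sim v$ and $y\in\alpha(v)$, then $\alpha(u)$ is the unique subset of $N(y)$ that $q$ maps onto $\beta(u)$. So two lifts whose values at $v$ intersect have the same value at each neighbor of $v$. As $G$ is connected and has an edge, such lifts are equal. Given any two lifts, we can translate one of them so that their values at $v$ intersect.

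\emph{Realization.} Each $\alpha(u)$ lies in some $N(y)$, so $q$ is injective on it. Therefore $q$ identifies the poset of elements below $\alpha$ with the poset of elements below its image. In particular, the induced simplicial map is injective on each simplex, and the chains over a chain $\beta_0<\dots<\beta_k$ correspond, through their top elements, to the lifts of $\beta_k$. So the simplices over any given simplex form exactly one orbit. The map in the statement is thus a continuous bijection from a compact space to a Hausdorff space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Assume first that $G$ has an edge. Consider the poset maps
\[
\Hom(G,T)\times\Hom(G,H)\ \underset{\pi}{\overset{\rho}{\rightleftarrows}}\ \Hom(G,T\times H),
\]
where $\rho(\alpha,\beta)(u)=\alpha(u)\times\beta(u)$ and $\pi$ is induced by the two projections. They are equivariant, and $\pi\rho=\id$ and $\rho\pi\ge\id$. Hence $\rho$ induces a homotopy equivalence of orbit spaces. Walks in $T\times H$ project to walks in $H$, so the action on $T\times H$ is $\max\{5,d+2\}$-discontinuous. By Lemma~\ref{lem:tree}, Proposition~\ref{prop:lift} applies to $Y=T\times H$, and we obtain
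\[
\real{\Hom(G,T)}\times_\Gamma\real{\Hom(G,H)}\xrightarrow{\ \simeq\ }\real{\Hom(G,T\times H)}/\Gamma\xrightarrow{\ \cong\ }\real{\Hom(G,T\times_\Gamma H)}.
\]
The composite is induced by $\mu$.

If $G$ has no edge, it is a single vertex. Then $\Hom(G,T)\times\Hom(G,H)$ and $\Hom(G,T\times_\Gamma H)$ are both empty or both have a greatest element. The order homotopy to a greatest element is equivariant, so the two spaces in the theorem are both empty or both contractible.
\end{proof}

\section{Proof of Theorem~\ref{thm:univ} and $S_n$-universality}\label{sec:univ}

This section uses two further classical results.
\begin{itemize}
\item \emph{Quillen's fiber lemma} \cite[Proposition~1.6]{Qui}. A map $f\colon A\to B$ of finite posets is a homotopy equivalence if $f^{-1}(B_{\ge b})$ is contractible for every $b\in B$.
\item \emph{The equivariant Whitehead theorem} \cite[Chapter~II]{Bre}. An equivariant map between free $\Gamma$-CW complexes that is a homotopy equivalence is a $\Gamma$-homotopy equivalence.
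\end{itemize}

Let $Q$ be the poset of nonempty faces of a finite simplicial complex $X$. Let $\Chain Q$ be the poset of nonempty chains of $Q$, so that $\real{\Chain Q}\cong\real X$. The graph $H=(\Chain Q)^1$ has the faces as its vertices, and two faces are adjacent when they are comparable.

The following lemma is obtained in \cite[Section~6]{DS} from a theory of fine graphs, based on an idea of \v{Z}ivaljevi\'c \cite{Ziv}. The cone point in our proof is a variant of that idea.

\begin{lem}\label{lem:diag}
For $n\ge2$, the map $\delta\colon\Chain Q\to\Hom(K_n,H)$ given by $\delta(\sigma)(i)=\sigma$ is a homotopy equivalence.
\end{lem}

\begin{proof}
Let $W(\alpha)$ be the poset of faces that are comparable with all members of all the sets $\alpha(i)$. We claim that $\real{W(\alpha)}$ is a cone. Choose a maximal member $x$ of $\bigcup_j\alpha(j)$, say $x\in\alpha(i)$, and put $B=\bigcup_{j\ne i}\alpha(j)\neq\emptyset$. Each member of $B$ is comparable with $x$, hence contained in $x$. So the union $w$ of the members of $B$ is a face. A face comparable with all members of $B$ either contains all of them or is contained in one of them, and in both cases it is comparable with $w$. This applies to the members of $\alpha(i)$, so $w\in W(\alpha)$. It also applies to the members of $W(\alpha)$, so $w$ is a cone point.

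Now let $Z=\{(\alpha,\sigma):\sigma\subseteq W(\alpha)\}\subseteq\Hom(K_n,H)\times\Chain Q$. The map $(\alpha',\sigma)\mapsto(\alpha,\sigma)\le(\alpha',\sigma)$ deforms $\{(\alpha',\sigma)\in Z:\alpha'\ge\alpha\}$ onto a copy of $\Chain W(\alpha)$, which is contractible. By the fiber lemma, $\pr_1\colon Z\to\Hom(K_n,H)$ is a homotopy equivalence. The map $s(\sigma)=(\delta(\sigma),\sigma)$ is homotopy inverse to $\pr_2\colon Z\to\Chain Q$, because $\pr_2\circ s=\id$ and
\[
(\alpha,\sigma)\le(\alpha\cup\delta(\sigma),\sigma)\ge(\delta(\sigma),\sigma)\quad\text{in }Z,
\]
with the union taken vertexwise. Hence $\delta=\pr_1\circ s$ is a homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Embed $\real X$ linearly in a Euclidean space. By compactness, there is an $\varepsilon>0$ such that every $\gamma\ne e$ moves every point by at least $\varepsilon$. Replace $X$ by an iterated barycentric subdivision whose simplices have diameter less than $\varepsilon/4$. Comparable faces then have barycenters less than $\varepsilon/4$ apart, so the action on $H$ is $5$-discontinuous.

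Let $S_n$ act on $K_n$ from the right by $i\gamma=\gamma^{-1}(i)$, and put $G=K_n\times_{S_n}H$, as in \cite{DS}. A loop of $G$ would come from an edge $(i,x)\sim(i\gamma^{-1},\gamma x)$. This forces $\gamma=e$ and then $i\sim i$, so $G$ is loopless.

The poset $\Hom(K_n,K_n)$ is an antichain consisting of the $n!$ permutations, and $S_n$ acts on it simply transitively through the target. Thus $\beta\mapsto[\id,\beta]$ identifies $\real{\Hom(K_n,H)}$ with $\real{\Hom(K_n,K_n)}\times_{S_n}\real{\Hom(K_n,H)}$. Since $K_n$ has a spanning star, Theorem~\ref{thm:second} and Lemma~\ref{lem:diag} show that
\[
\theta\colon\Chain Q\to\Hom(K_n,G),\qquad\theta(\sigma)(i)=\{[i,x]:x\in\sigma\},
\]
is a homotopy equivalence. It is equivariant because $[i,\gamma x]=[i\gamma,x]$. The action on $\real{\Hom(K_n,G)}$ is free, since in a loopless graph the sets $\alpha(1),\dots,\alpha(n)$ are disjoint. The equivariant Whitehead theorem completes the proof.
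\end{proof}

\begin{rem}
The version in \cite[Section~6]{DS} also says how many subdivisions suffice. We do not track that number here.
\end{rem}

\section{Further comments -- naturality}\label{sec:comments}

The naturality asserted in Theorems~\ref{thm:first} and~\ref{thm:second} can be read off from the formulas. The maps $\Phi$ and $\Psi$ commute with the maps induced by homomorphisms in $G$, by equivariant homomorphisms in $T$, and by equivariant isomorphisms in $P$. The map $\Psi$ is moreover natural for all equivariant maps of $P$ that send atoms to atoms. The map $\mu$ is natural for homomorphisms in $G$ and for equivariant homomorphisms in $T$ and $H$.

All homotopies in Section~\ref{sec:proofs} are order homotopies, and the homeomorphism in Proposition~\ref{prop:lift} is induced by $q$. Consequently, if a second group $\Lambda$ acts on the data and commutes with $\Gamma$, both theorems give $\Lambda$-homotopy equivalences. For $\Gamma=\Lambda=\mathbb Z_2$, this is the form of Theorem~\ref{thm:first} used to construct the test graphs in \cite[Section~3]{DS}.

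\end{document}
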